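\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\MTC}{\operatorname{MTC}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\relcat}{\operatorname{relcat}}
\newcommand{\msecat}{\operatorname{Msecat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Dcat}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cc}[3]{\langle #1,#2\mid #3\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
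\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Module topological complexity of bundles and fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Parent proved that module, rational and monoidal rational topological
complexity agree for simply connected Poincar\'e duality spaces. We extend
this equality to families, and show where it stops. In the simply connected
setting, the three sequential parametrized invariants coincide for every
fibre bundle whose fibre is a compact ENR. No duality is assumed. More
generally, module sectional category, rational sectional category and
rational relative category agree for every section of such a bundle. The
equality fails for fibrations: we construct one over a finite complex, with
fibre a wedge of ten $3$-spheres, for which the module and ordinary invariants
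are $3$ and the monoidal invariant is $4$. The first proof uses Alexander
duality along the fibres. The second rests on a relation in a module over the
derivations of a free Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{From one space to a family}

When does a linear solution of a motion planning problem guarantee an actual
one? Rationally, a section of a Ganea fibration is a retraction of algebras,
and one may ask instead for a retraction of modules. Hess showed that this
loses nothing for Lusternik--Schnirelmann category \cite{Hess}. Parent has
shown that it loses nothing for the topological complexity of a simply
connected Poincar\'e duality space, even when the planner must keep the points
of the diagonal at rest \cite[Theorem~1.1]{Parent}. For an arbitrary map with a
homotopy retraction he bounds the loss by one, and that bound is attained
\cite[\S1.3]{Parent}.

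We take up the question for families of spaces. Poincar\'e duality turns out to
be unnecessary, but it matters how the family is assembled. Bundles with
compact fibre always satisfy the equality. Fibrations whose fibre merely has
the homotopy type of a finite complex need not.

\subsection{Parametrized topological complexity and the question}

Let $p\colon E\to B$ be a fibration, and let $\Delta_r\colon E\to E^r_B$ be the
diagonal of its $r$-fold fibre product, $r\ge2$. Put
\[
 \TC_r[p]=\secat(\Delta_r),\qquad \TC^M_r[p]=\relcat(\Delta_r),\qquad
 \MTC_r[p]=\msecat((\Delta_r)_\Q).
\]
The first is sequential parametrized topological complexity \cite{CFW,FP}. For
$r=2$, the second is the monoidal version of Arora and Daundkar \cite{AD}. The
third is Minowa's module version \cite{Minowa}. A subscript $0$ means that
$\Delta_r$ is rationalized, and we omit $r$ when it is $2$. Over a point these
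are the invariants of \cite{Parent}. One always has
\[
 \MTC_r[p]\le\TC_{r,0}[p]\le\TC^M_{r,0}[p]\le\MTC_r[p]+1,
\]
the last inequality by \cite[Theorem~1.3]{Parent}. We ask when the first three
terms are equal.

\subsection{The two main results}

Call a locally trivial bundle \emph{compact} if its fibre is a simply connected
compact Euclidean neighbourhood retract (ENR). Simply connected finite
polyhedra and compact manifolds, with or without boundary, are such fibres.
There is no condition on the structure group, and the base may be infinite
dimensional.

\begin{theorem}[Sections of compact bundles]\label{thm:main}
Let $g\colon Y\to X$ be a compact bundle over a simply connected space of finite
rational type. For every section $f$ of $g$,
\[
 \msecat(f_\Q)=\secat(f_\Q)=\relcat(f_\Q).
\]
\end{theorem}

The diagonal $\Delta_r$ is a section of a projection $E^r_B\to E$, which is a
compact bundle when $p$ is. Hence:

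\begin{corollary}\label{cor:main}
For every compact bundle $p$ over a simply connected space of finite rational
type, and every $r\ge2$,
\[
 \MTC_r[p]=\TC_{r,0}[p]=\TC^M_{r,0}[p].
\]
\end{corollary}

A simply connected space with finite-dimensional rational cohomology has the
rational homotopy type of a finite polyhedron. The case of a one-point base
therefore contains \cite[Theorem~1.1 and Corollary~5.2]{Parent}.

The three invariants depend only on the fibre homotopy type of $p$, so one
would expect Corollary~\ref{cor:main} to hold for all fibrations with
homotopically finite fibre. It does not.

\begin{theorem}[A fibration with a gap]\label{thm:gap}
There is a fibration $p$ over a finite simply connected complex, with fibre
homotopy equivalent to a wedge of ten copies of $S^3$, such that
\[
 \MTC[p]=\TC_0[p]=\TC[p]=3,\qquad \TC_0^M[p]=\TC^M[p]=4.
\]
\end{theorem}

After thickening the base, the open fibre smoothing theorem of Casson and
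Gottlieb \cite{CG} replaces $p$ by a smooth bundle of open manifolds. Thus
compactness cannot be removed from Corollary~\ref{cor:main}. Arora and Daundkar
conjecture that $\TC[p]=\TC^M[p]$ for locally trivial bundles of locally finite
complexes \cite[Conjecture~1.1]{AD}. Our results prove the rational form of
their conjecture for compact bundles over simply connected bases of finite
rational type, and show that both forms fail when noncompact fibres are
allowed.

\subsection{One obstruction, two outcomes}

Let $R$ be the algebra of forms on $Y$ and $\iota\colon I\to R$ the ideal of
forms vanishing on the section. In the derived category of $R$-modules consider
\begin{equation}\label{eq:classes}
 \mu_m=\iota^{\otimes m}\colon I^{\otimes m}\to R,\qquad
 \nu_m=\iota^{\otimes(m-1)}\otimes1\colon I^{\otimes m}\to I .
\end{equation}
By the criteria of Carrasquel-Vera and Parent, the module invariant is less than
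$m$ exactly when $\mu_m=0$, and relative category is less than $m$ exactly when
$\nu_m=0$. Both theorems concern the implication $\mu_m=0\Rightarrow\nu_m=0$.

For a compact bundle, we embed the fibres in a Euclidean space. Alexander
duality pairs $I$ with the forms on the complement of the diagonal. The product
of two such forms vanishes near the diagonal, and this provides the extra factor
of $I$ that the implication needs.

For the example, we kill $\mu_4$ by a universal extension of the homotopy Lie
algebra of the base. If this also killed $\nu_4$, a certain surjection of
modules would be injective on an explicit submodule. We exhibit a nonzero
element of that submodule in the kernel.

\subsection{Earlier work}

We rely on the quotient criterion of \cite{CV} and on the relative-category
criterion of \cite{Parent}; they are stated in Theorem~\ref{thm:input}. Our
Lemma~\ref{lem:criterion} develops the evaluation argument of
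\cite[Theorem~4.5]{Parent}. There the evaluation takes values in $R$, and the
hypotheses are checked on a finite Poincar\'e algebra. Here its target is an
auxiliary module, and no finite algebra model is used. The fibrewise Euclidean
embedding is the device of Dold's fixed point index \cite{Dold74}.

In the parametrized setting, Minowa's computations give $\MTC_r=\TC_{r,0}$ for
rational fibrations with formal base and formal elliptic fibre that are totally
noncohomologous to zero \cite{Minowa}. Arora and Daundkar prove $\TC=\TC^M$ in
several cases, including principal bundles of connected Lie groups and a
dimension--connectivity range \cite{AD}.

The difference between fibrations and compact manifold bundles is the subject
of Dwyer, Weiss and Williams \cite{DWW}; Naef and Stoll give rational models for
the resulting obstruction in topological Hochschild homology \cite{NS}. These
obstructions motivate the example but are not used in its proof. The class $e$
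of Section~\ref{sec:example} is the Lie algebra form of the canonical class of
Costa and Farber \cite{CF}.

\subsection{Organization}

Section~\ref{sec:prelim} recalls the criteria and reduces them to finite bases.
Section~\ref{sec:duality} proves Theorem~\ref{thm:main}.
Section~\ref{sec:example} derives Theorem~\ref{thm:gap} from one algebraic
statement, Proposition~\ref{prop:relation}. Section~\ref{sec:consequences} gives
two consequences and records what is left open. The algebraic statement is
proved in Section~\ref{sec:relation}.

\section{Three invariants and two classes}\label{sec:prelim}

\subsection{Conventions}

The maps whose invariants we study are between simply connected spaces of CW
type and finite rational type. For $f\colon X\to Y$, let $G_n(f)\to Y$ be the
$(n+1)$-fold fibrewise join of a fibration replacing $f$, and let
$\alpha_n\colon X\to G_n(f)$ be the canonical map. Then $\secat(f)\le n$ if
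$G_n(f)\to Y$ has a homotopy section $s$, and $\relcat(f)\le n$ if $s$ can be
chosen with $sf\simeq\alpha_n$. One has
$\secat(f)\le\relcat(f)\le\secat(f)+1$ \cite{DEH}, and rationalization increases
neither invariant. Finally, $\msecat(f_\Q)\le n$ if a relative Sullivan model of
$G_n(f)\to Y$ has a retraction of differential modules \cite{FGKV}.

We write $\Omega(T)$ for the polynomial forms on a space or simplicial set $T$
\cite[\S10]{FHT}, and $\Omega(T,T')$ for those vanishing on $T'$. The derived
category of a commutative differential graded algebra (CDGA) $R$ is $\Dcat(R)$.
Tensor products of modules are derived unless we are defining a map on
cochains.

Suppose that $A$ is augmented, $H^0(A)=\Q$ and $H^1(A)=0$. An $A$-module $K$ with
cohomology bounded below has a minimal semifree resolution, generated by its
\emph{fibre} $H(\Q\otimes_AK)$. A map of such modules is thus invertible in
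$\Dcat(A)$ if it is so on fibres. We call $K$ \emph{perfect} if its fibre is
finite dimensional.

\begin{lemma}[Eilenberg--Moore]\label{lem:EM}
Let $Y\to X$ be a Serre fibration with $X$ simply connected, whose fibre is
connected and has finite-dimensional rational cohomology. Then $\Omega(Y)$ is
perfect over $\Omega(X)$, and for every map $T\to X$,
\[
 \Omega(T)\otimes_{\Omega(X)}\Omega(Y)\simeq\Omega(T\times_XY).
\]
\end{lemma}

\begin{proof}
For a point this is \cite[Theorem~15.3]{FHT}, and perfectness follows. Both
sides then define cohomology theories on spaces over $X$ which take disjoint
unions to products. The product map compares them and is an isomorphism on
points.
\end{proof}

\subsection{The criteria}

For the rest of this section, $f$ is a section of a Serre fibration
$g\colon Y\to X$ whose fibre has finite-dimensional rational cohomology.

\begin{theorem}[Carrasquel-Vera, Parent]\label{thm:input}
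Let $R=A\otimes\Lambda W\to A$ be a model of $f$ which retracts a relative
Sullivan model of $g$. Let $I$ be its kernel, and let $m\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\secat(f_\Q)<m$ if and only if a relative Sullivan model of $R\to R/I^m$
has a CDGA retraction. Likewise $\msecat(f_\Q)<m$ if and only if it has a module
retraction, or equivalently $I^m\to R$ is zero in $\Dcat(R)$.
\end{enumerate}
The model can be chosen with $A$ and $R$ minimal, and then:
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item $\relcat(f_\Q)<m$ if and only if $I^m\to I$ is zero in $\Dcat(R)$.
\item There are semifree resolutions $P_j\to I^j$ and maps $P_{j+1}\to P_j$ which
lift the inclusions and have image in $IP_j$.
\item $\relcat(f_\Q)\le\msecat(f_\Q)+1$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem~3.3]{CV}. The others are Theorem~3.1, Proposition~7.6
and Theorem~1.3 of \cite{Parent}, with Lemma~2.7 there for the minimal model.

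Ordinary powers of $I$ depend on the model. The classes \eqref{eq:classes} do
not, since a quasi-isomorphism of CDGAs induces a monoidal equivalence of
derived categories. We may therefore compute them with $A=\Omega(X)$,
$R=\Omega(Y)$ and $I=\ker f^*$.

\begin{corollary}\label{cor:criteria}
$\msecat(f_\Q)<m$ if and only if $\mu_m=0$, and $\relcat(f_\Q)<m$ if and only if
$\nu_m=0$.
\end{corollary}

\begin{proof}
Use the minimal model. Multiplication factors $\nu_m$ through $I^m\to I$.
Conversely, $IP_j=I\otimes_RP_j$, so by (iii) the inclusion $I^{j+1}\to I^j$
factors through $\iota\otimes1\colon I\otimes_RI^j\to I^j$. By induction,
$I^m\to I$ factors through $\nu_m$. Since $\mu_m=\iota\nu_m$, the maps $\mu_m$ and
$I^m\to R$ also factor through each other. Apply (i) and (ii).
\end{proof}

\subsection{Reduction to finite bases}

By an \emph{approximation} of $X$ we mean a sequence of maps $X_k\to X$, from
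simply connected spaces of finite rational type, which induce isomorphisms on
rational cohomology in a range of degrees tending to infinity. Attaching cells
with the rational Hurewicz theorem gives one in which every $X_k$ is a finite
complex. Let $f_k$ be the induced section over $X_k$.

\begin{lemma}\label{lem:approx}
If $\mu_m(f)=0$, then $\mu_m(f_k)=0$ for all $k$. Moreover, $\nu_m(f)=0$ if and
only if $\nu_m(f_k)=0$ for all $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:EM}, $I_k\simeq R_k\otimes_RI\simeq A_k\otimes_AI$. So the
classes of $f_k$ come from those of $f$ by extension of scalars, and vanish when
they do. Also $I\to I_k$ is a cohomology isomorphism in a range tending to
infinity, because $I$ is perfect over $A$.

Suppose that $\nu_m(f)\ne0$, and let $P$ be a semifree resolution of
$I^{\otimes m}$. As $H(I)$ has finite type, $I$ is quasi-isomorphic to its double
linear dual, whence
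\[
 \Hom_{\Dcat(R)}(P,I)=H^0(P\otimes_RI^\vee)^\vee .
\]
A cocycle of $P\otimes_RI^\vee$ involves finitely many generators of $P$. Thus
$\nu_m(f)$ is nonzero on a finitely generated semifree submodule $P'$. For large
$k$, the map $\Hom_{\Dcat(R)}(P',I)\to\Hom_{\Dcat(R)}(P',I_k)$ is bijective. The
composite $I^{\otimes m}\to I\to I_k$ is then nonzero, and it is adjoint to
$\nu_m(f_k)$.
\end{proof}

\section{Alexander duality along the fibres}\label{sec:duality}

\subsection{An evaluation criterion}

We first isolate what is required of a duality. Regard $R$ as an $A$-algebra
through $g^*$.

\begin{definition}
A \emph{duality datum} for $f$ consists of $R$-modules $D$ and $D'$, a morphism
$\beta\colon I\otimes_RD'\to I\otimes_RD$ in $\Dcat(R)$, and a morphism
$\int\colon D\to A[-d]$ in $\Dcat(A)$. We require that $D'$ be perfect over $A$,
and that the pairing
\begin{equation}\label{eq:pairing}
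 I\otimes_AD'\longrightarrow I\otimes_RD'\xrightarrow{\ \beta\ }I\otimes_RD
 \xrightarrow{\iota\otimes1}D\xrightarrow{\ \int\ }A[-d]
\end{equation}
induce an isomorphism $I\to\RHom_A(D',A[-d])$.
\end{definition}

\begin{lemma}[The evaluation criterion]\label{lem:criterion}
If $f$ has a duality datum, then $\mu_m=0$ implies $\nu_m=0$.
\end{lemma}

\begin{proof}
Put $b=(\iota\otimes1)\beta\colon I\otimes_RD'\to D$, with adjoint
$\hat b\colon I\to\RHom_R(D',D)$. The map $\int$ is adjoint to an $R$-linear map
$D\to\RHom_A(R,A[-d])$. Composing $\hat b$ with it gives a morphism
\[
 I\longrightarrow\RHom_R\bigl(D',\RHom_A(R,A[-d])\bigr)=\RHom_A(D',A[-d])
\]
in $\Dcat(R)$, which is invertible by hypothesis. Hence $\hat b$ has a left
inverse. On the other hand,
\[
 b\circ(\nu_m\otimes1)=(\mu_m\otimes1)\circ(1\otimes\beta)\colon
 I^{\otimes(m-1)}\otimes_RI\otimes_RD'\longrightarrow D .
\]
If $\mu_m=0$, then $\hat b\,\nu_m=0$, and so $\nu_m=0$.
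\end{proof}

\subsection{The datum of a compact bundle}

\begin{proposition}\label{prop:datum}
Let $p\colon E\to B$ be a compact bundle over a finite simply connected complex.
The diagonal, as a section of $\pr_2\colon E\times_BE\to E$, has a duality datum.
\end{proposition}

\begin{proof}
Write $F$ for the fibre, $P=E\times_BE$, and $\Delta\subset P$ for the diagonal.
All of $E$, $P$ and $\Delta$ are compact ENRs. We take $R=\Omega(P)$ and
$I=\Omega(P,\Delta)$. The algebra $A=\Omega(E)$ acts through $\pr_2$.

\emph{1. The embedding.}
Embed $F$ in $\R^a$. Choose finitely many local trivializations, with fibre
coordinates $\phi_i$, and a subordinate partition of unity $\lambda_i$. The maps
$p$ and $\lambda_i\phi_i$ embed $E$ in $B\times\R^d$ over $B$; adding zero
coordinates, assume $d\ge a+2$.

The pair $(B\times\R^d,E)$ is locally trivial over $B$. Indeed, over a small
closed neighbourhood $B'$ on which $\lambda_i>0$, divide the $i$th block of
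coordinates by $\lambda_i$. Then $E$ becomes the graph of a map
$B'\times F\to\R^{d-a}$. Extend this map to $B'\times\R^a$ by Tietze's theorem and
subtract it from the remaining coordinates. This carries $E$ to
$B'\times F\times0$.

There is also an open neighbourhood $O$ of $E$ with a retraction
$\rho\colon O\to E$ over $B$. To obtain it, start with any neighbourhood
retraction $\rho'$. For $u$ close to $E$, join $p\rho'(u)$ to the base coordinate
of $u$ by a path depending continuously on its endpoints and constant when they
agree. Move $\rho'(u)$ along this path with a regular lifting function for $p$.

\emph{2. The modules and the product.}
Put
\[
 Z=O\times_BE,\quad Z_0=Z\setminus P,\quad \pi=\rho\times1\colon Z\to P,\quad
 \Gamma=\pi^{-1}(\Delta),\quad\Gamma_0=\Gamma\cap Z_0 .
\]
The algebra $R$ acts on forms on subspaces of $Z$ through $\pi$. For an open
neighbourhood $\mathcal U$ of $\Delta$ in $P$, let $Z^{\mathcal U}$ be the
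simplicial set of singular simplices lying in $Z\setminus\Delta$ or in
$\pi^{-1}\mathcal U$. Taking colimits as $\mathcal U$ shrinks, define
\[
 D=\varinjlim\Omega(Z^{\mathcal U},Z_0),\qquad D'=\Omega(Z\setminus\Delta,Z_0),
 \qquad I'=\varinjlim\Omega(P,\mathcal U).
\]
The theorem on small simplices gives $\Omega(Z,Z_0)\simeq D$. The inclusion
$I'\to I$ is a quasi-isomorphism, because singular and \v Cech cohomology agree
on the ENR $\Delta$ \cite[VIII.6]{Dold72}. Let $D_\Gamma$ be the kernel of the
surjective restriction map $D\to\Omega(\Gamma,\Gamma_0)$.

For $\alpha\in\Omega(P,\mathcal U)$ and $\delta\in D'$, the form
$\pi^*\alpha\cdot\delta$ on $Z\setminus\Delta$ extends by zero over the simplices
of $\pi^{-1}\mathcal U$. The extension vanishes on $Z_0$ and on $\Gamma$. We obtain
an $R$-linear cochain map
\begin{equation}\label{eq:product}
 I'\otimes_RD'\longrightarrow D_\Gamma .
\end{equation}

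\emph{3. The target is $I\otimes_RD$.}
The projection $Z\to O$ is the pullback of the bundle $\pr_1\colon P\to E$ along
$\rho$. Apply Lemma~\ref{lem:EM} over $O$ and over $O\setminus E$. It gives
\[
 D\simeq R\otimes_{\Omega(E)}\Omega(O,O\setminus E),
\]
where in this formula $\Omega(E)$ acts on $R$ through $\pr_1$. Since $\pr_1$
identifies $\Delta$ with $E$ and $(\Gamma,\Gamma_0)$ with $(O,O\setminus E)$, the
product map $\Omega(\Delta)\otimes_RD\to\Omega(\Gamma,\Gamma_0)$ is an isomorphism
in $\Dcat(R)$. Compare the triangles
\[
 I\otimes_RD\to D\to\Omega(\Delta)\otimes_RD,\qquad
 D_\Gamma\to D\to\Omega(\Gamma,\Gamma_0).
\]
They show that multiplication $I\otimes_RD\to D_\Gamma$ is an isomorphism too.
Thus \eqref{eq:product} defines $\beta$, and $(\iota\otimes1)\beta$ is the product
\eqref{eq:product} followed by $D_\Gamma\subset D$.

\emph{4. The pairing.}
Through its Euclidean coordinate and $\pr_2$, the space $Z$ is an open subset of
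$T=\R^d\times E$ containing the compact set $P$. Excision gives isomorphisms in
$\Dcat(A)$,
\[
 D\simeq\Omega(T,T\setminus P),\qquad D'\simeq\Omega(T\setminus\Delta,T\setminus P).
\]
Choose a closed ball $K\subset\R^d$ with $P\subset K\times E$, and let $\int$ be
restriction to $\Omega(T,(\R^d\setminus K)\times E)\simeq A[-d]$.

By Step~1, the spaces $T$, $T\setminus\Delta$ and $T\setminus P$ are bundles over
$E$. Their fibres are connected and have finite-dimensional cohomology, by
Alexander duality. Lemma~\ref{lem:EM} shows that $I$, $D$ and $D'$ are perfect
over $A$, and that their fibres at $y\in E$ are computed by restricting forms.
Both \eqref{eq:product} and $\int$ commute with that restriction. Let
$F\subset O_y\subset\R^d$ be the fibres of $E$ and $O$ through $y$. On fibres,
\eqref{eq:pairing} is therefore the pairing
\[
 H^i(F,y)\otimes H^{d-i}(O_y\setminus y,\,O_y\setminus F)\longrightarrow\Q
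\]
which extends a class of $(F,y)$ to a neighbourhood pair by $\rho$, takes the cup
product, and evaluates on the fundamental class in $H_d(O_y,O_y\setminus F)$. Cap
product with that class is an isomorphism
$\check H^i(F,y)\to H_{d-i}(O_y\setminus y,O_y\setminus F)$
\cite[VIII.7.2]{Dold72}, so the pairing is perfect. Hence
$I\to\RHom_A(D',A[-d])$ is an isomorphism on fibres, and so is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $X$ is a finite complex. The bundle $g$, with its section $f$,
is the pullback along $f\colon X\to Y$ of $\pr_2\colon Y\times_XY\to Y$, with its
diagonal section. By Lemma~\ref{lem:EM}, extension of scalars from
$\Omega(Y\times_XY)$ to $\Omega(Y)$ takes the kernel ideal of the diagonal to that
of $f$. On underlying modules this functor is $\Omega(X)\otimes_{\Omega(Y)}-$,
which preserves perfect pairings of perfect modules. It therefore takes the
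datum of Proposition~\ref{prop:datum} to a datum for $f$. By
Lemma~\ref{lem:criterion}, $\mu_m(f)=0$ implies $\nu_m(f)=0$.

Lemma~\ref{lem:approx} extends this implication to arbitrary $X$.
Corollary~\ref{cor:criteria} gives $\relcat(f_\Q)\le\msecat(f_\Q)$, and the
inequalities $\msecat\le\secat\le\relcat$ finish the proof.
\end{proof}

\section{A fibration with a gap}\label{sec:example}

\subsection{The two classes in Lie algebra cohomology}

From now on, Lie algebras are ordinary rational Lie algebras, graded by positive
\emph{weights} and finite dimensional in each weight. Modules and $\Ext$ groups
are graded by weight. We form Chevalley--Eilenberg cochains with graded duals,
and give a cochain of length $j$ and weight $w$ the degree $j+2w$.

Let $V$ have a basis of ten \emph{letters}, of weight one. Let $L$ be the free Lie
algebra on $V$, let $U$ be its enveloping algebra, and let $\bar U$ be the
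augmentation ideal. Then $C^*(L)$ is the minimal model of $F=\bigvee_{10}S^3$.
Let $\fg$ be the Lie algebra spanned by the derivations of $L$ of positive weight.

We identify $U$-bimodules with $(L\oplus L)$-modules. Put $M=\bar U^{\otimes4}$,
with $L$ acting on each side by the Leibniz rule, and put
\[
 N=\Ext^1_{L\oplus L}(\bar U,M),\qquad \bar N=\Ext^2_{L\oplus L}(\Q,M).
\]
These are $\fg$-modules. The bimodules $U$ and $\Q$ have projective dimensions
one and two, so $\bar U$ has projective dimension at most one. Thus $N$ and
$\bar N$ are the top $\Ext$ groups. The sequence $0\to\bar U\to U\to\Q\to0$ gives
an exact sequence of $\fg$-modules
\begin{equation}\label{eq:q}
 \Ext^1_{L\oplus L}(U,M)\longrightarrow N\xrightarrow{\ q\ }\bar N\longrightarrow0 .
\end{equation}

For a homomorphism $\fb\to\fg$, put $\fh=(L\oplus L)\rtimes\fb$. The extension
$\bar U\to U\to\Q$ of $\fh$-modules has class
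\[
 e\in H^1(\fh;\bar U),\qquad e(\ell,\ell',\theta)=\ell-\ell' .
\]
We use the classes $e^4\in\Ext^4_\fh(\Q,M)$ and
$e^3\otimes1\in\Ext^3_\fh(\bar U,M)$. The Hochschild--Serre edge maps to the top
rows send them to $H^2(\fb;\bar N)$ and $H^2(\fb;N)$, naturally in $\fb$. For
$\fb=\fg$, choose a weight-preserving cocycle
\[
 o\colon\Lambda^2\fg\longrightarrow N
\]
representing the image of $e^3\otimes1$. Since $e^4$ is the Yoneda product of
$e^3\otimes1$ with $e$, the cocycle $qo$ represents the image of $e^4$, up to sign.

We truncate the base so that nothing else contributes. Put
\[
 C=C^*(\fb)/C^{\ge3}(\fb),\qquad A=C\otimes_{C^*(\fb)}C^*(L\rtimes\fb),\qquad
 R=A\otimes_CA=C\otimes_{C^*(\fb)}C^*(\fh),
\]
where $C^{\ge3}$ refers to length. The relative Sullivan algebra $C\to A$ models a
fibration $p_\fb$ of simply connected rational spaces of finite type, with fibre
$F_\Q$. The multiplication $R\to A$ models its diagonal.

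\begin{lemma}\label{lem:translate}
For the diagonal of $p_\fb$, one has $\nu_4=0$ if and only if the pullback of $o$
to $\fb$ is the coboundary of a weight-preserving cochain. The same holds for
$\mu_4$ and $qo$.
\end{lemma}

\begin{proof}
Let $T$ be an $\fh$-module in nonnegative weights, finite dimensional in each.
Then $\mathcal P(T)=C\otimes_{C^*(\fb)}C^*(\fh;T^\vee)$ is a semifree $R$-module. The
contravariant functor $\mathcal P$ is exact and preserves tensor products. The
module $U$ is induced from the trivial module of the diagonal subalgebra
$L\rtimes\fb$, so Shapiro's lemma gives $\mathcal P(U)\simeq A$. Hence
$I\simeq\mathcal P(\bar U)[-1]$, and $\iota$ corresponds to $e$. Consequently
$\mu_4$ and $\nu_4$ correspond, up to sign, to $e^4$ and $e^3\otimes1$.

They lie in the weight-preserving direct factor of
$\Hom_R(\mathcal P(M),\mathcal P(T))$, for $T=\Q$ and $T=\bar U$ respectively. That
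factor is the total complex of the weight-preserving cochains in
\[
 C^i\bigl(\fb;C^j(L\oplus L;\Hom(T,M))\bigr),\qquad 0\le i\le2 .
\]
Take cohomology in $j$ first. For $T=\bar U$ it vanishes when $j>1$, so the total
cohomology in length three is $C^2(\fb;N)/dC^1(\fb;N)$. For $T=\Q$ it vanishes when
$j>2$, so in length four we get $C^2(\fb;\bar N)/dC^1(\fb;\bar N)$. The two classes
are those of $o$ and $\pm qo$, by the definition of the edge maps.
\end{proof}

The next statement is proved in Section~\ref{sec:relation}.

\begin{proposition}[The relation]\label{prop:relation}
The module $N$ is finite dimensional in each weight and zero in weights below
two. Let $S^+\subset N$ be the $\fg$-submodule generated by the elements
$o(\theta_1,\theta_2)$, where $\theta_1,\theta_2$ are commuting derivations of
weight one. Then $S^+\cap\ker q\ne0$.
\end{proposition}

\subsection{Killing one class and keeping the other}

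Let $\fb=\fg\oplus\bar N$ be the abelian extension defined by $qo$:
\[
 [\theta,\theta']_\fb=[\theta,\theta']+qo(\theta,\theta'),\qquad
 [\theta,n]_\fb=\theta n,\qquad[n,n']_\fb=0 .
\]

\begin{proposition}\label{prop:rational}
For this $\fb$, one has $\mu_4=0$, $\nu_4\ne0$ and $\TC_0[p_\fb]\le3$.
\end{proposition}

\begin{proof}
\emph{The module class.} On $\fb$, the cocycle $qo$ is, up to sign, the coboundary
of the projection to $\bar N$. So $\mu_4=0$ by Lemma~\ref{lem:translate}.

\emph{The relative class.} If $\nu_4=0$, there is a weight-preserving linear map
$\kappa\colon\fb\to N$ with
\[
 o(\zeta,\zeta')=\kappa([\zeta,\zeta']_\fb)-\zeta\kappa(\zeta')+\zeta'\kappa(\zeta)
 \qquad(\zeta,\zeta'\in\fb).
\]
Taking $\zeta\in\fg$ and $\zeta'\in\bar N$ shows that $\kappa|_{\bar N}$ is
$\fg$-linear. For commuting $\theta_1,\theta_2$ of weight one, we have
$\kappa(\theta_i)=0$, since $N$ is zero in that weight. The equation then reads
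$o(\theta_1,\theta_2)=\kappa q\,o(\theta_1,\theta_2)$. Thus $\kappa q$ is the identity
on $S^+$, contradicting Proposition~\ref{prop:relation}.

\emph{The algebra retraction.} We use the degree argument of
\cite[Remark~5.10]{Parent}, with length in place of degree. The algebra $R$ is
$\Q$ in length zero, and $H(R)$ vanishes in lengths above four. Let $J$ be spanned
by all elements of length at least five and a bigraded complement of the cocycles
in length four. It is an acyclic ideal; write $\tau\colon R\to R/J$.

The ideal $I^4$ lies in lengths at least four. Build a bigraded relative Sullivan
model $R\otimes\Lambda W\to R/I^4$ by repeatedly killing a basis of the cohomology
of the kernel, in increasing order of length. Generators of length $j-1$ adjoined
in this way create no cocycles of length less than $j$. Hence $W$ lies in lengths
at least three.

Since $\mu_4=0$, there is a module retraction $\rho_0\colon R\otimes\Lambda W\to R$.
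Its component preserving length and weight is again one, and we use that
component. For $w,w'\in\Lambda^+W$, both $\tau\rho_0(ww')$ and
$\tau\rho_0(w)\tau\rho_0(w')$ vanish, having length at least six. So $\tau\rho_0$ is a
map of CDGAs under $R$. Lifting it through the surjective quasi-isomorphism $\tau$
gives a CDGA retraction, and Theorem~\ref{thm:input}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\mathcal B=B\operatorname{aut}_1(F)$, which classifies fibrations with fibre $F$
over simply connected bases. Let $\mathcal S\to\mathcal B$ be the fibration whose fibre
at $b$ is the space of sections of the Ganea fibration $G_3\to F_b\times F_b$ of
the diagonal of $F_b$. A fibration has $\TC\le3$ exactly when its classifying map
lifts to $\mathcal S$. Define $\mathcal S'\to\mathcal B'$ in the same way with $F_\Q$.

The natural map $\mathcal S\to\mathcal S'$ is a rationalization of simply connected
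spaces. On bases this follows from the localization of mapping spaces with finite
source \cite[Theorem~II.3.11]{HMR}. On fibres it follows by induction over the
cells of $F\times F$: this complex has dimension $6$, and the fibre
$(\Omega F)^{*4}$ of $G_3$, a join of loop spaces, is $10$-connected.

By Proposition~\ref{prop:rational}, the base of $p_\fb$ maps to $\mathcal S'$. Pull
$\mathcal S\to\mathcal S'$ back along this map and pass to the universal cover. We get a
simply connected space carrying a fibration with fibre $F$, with $\TC\le3$, whose
rationalization is $p_\fb$. Approximate its base by finite simply connected
complexes. The total spaces over these complexes approximate the total space. By
Lemma~\ref{lem:approx}, one of the induced fibrations $p$ has $\nu_4\ne0$, and it
still has $\TC[p]\le3$. Therefore
\[
 4\le\TC_0^M[p]\le\TC^M[p]\le\TC[p]+1\le4 .
\]
Theorem~\ref{thm:input}(iv) now gives $3\le\MTC[p]\le\TC_0[p]\le\TC[p]\le3$.
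\end{proof}

\section{Products, descent, and open questions}\label{sec:consequences}

\subsection{Two consequences}

For compact bundles, rational parametrized topological complexity inherits the
formal properties of the module invariant. All bases below are simply connected
and of finite rational type.

\begin{corollary}[Products]
If $p$ and $p'$ are compact bundles with finite $\TC_{r,0}$, then
\[
 \TC_{r,0}[p\times p']=\TC_{r,0}[p]+\TC_{r,0}[p'].
\]
\end{corollary}

\begin{proof}
The bundle $p\times p'$ is compact, and its diagonal is the product of the two
diagonals. Module sectional category is additive on products of maps with
homotopy retractions \cite[Theorem~1]{CPV}. Apply Corollary~\ref{cor:main}.
\end{proof}

\begin{corollary}[Descent]
Let $p$ be a compact bundle over $B$, and let $p'$ be its pullback along a map
$B'\to B$. If $\Omega(B)\to\Omega(B')$ has a left inverse in $\Dcat(\Omega(B))$, then
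$\TC_{r,0}[p']=\TC_{r,0}[p]$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:EM}, $R'\simeq R\otimes_{\Omega(B)}\Omega(B')$, so $R\to R'$ has a left
inverse in $\Dcat(R)$. The class $\mu_m$ of $p'$ is adjoint to the composite
$I^{\otimes m}\to R\to R'$. It thus vanishes exactly when that of $p$ does. Apply
Corollaries~\ref{cor:criteria} and~\ref{cor:main}.
\end{proof}

For example, let a compact connected Lie group $G$ act on a simply connected
compact ENR, and let $T$ be a maximal torus. Since $H^*(BT;\Q)$ is free over
$H^*(BG;\Q)$, the Borel bundles over $BG$ and $BT$ have the same $\TC_{r,0}$.

\subsection{What remains open}

Theorem~\ref{thm:gap} separates the monoidal invariant from the other two. It does
not decide whether $\MTC[p]=\TC_0[p]$ for every fibration with homotopically finite
fibre. Also, Theorem~\ref{thm:main} says nothing about a single space with
infinite-dimensional rational cohomology, so it answers the first question of
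\cite[\S5.5]{Parent} only in the finite-dimensional case.

\section{The relation}\label{sec:relation}

It remains to prove Proposition~\ref{prop:relation}. We describe $N$ by cocycles,
compute some values of $o$, and combine them into an element of $\ker q$. Name the
letters
\[
 s_1,s_2,\qquad w_1,w_2,w_3,w_4,\qquad x,y,z,\qquad v .
\]
Let $L'$ be the free Lie algebra on $s_1,s_2$, with enveloping algebra $U'$. We
embed $\Lambda^4L$ in $M$ by antisymmetrization, and write $\ad_u$ for the adjoint
action of $u\in U$. A derivation written $a\mapsto\ell$ is zero on the other
letters.

\subsection{Cocycles}

As a left module, $\bar U$ is free on the letters. A bimodule extension of $\bar U$
by $M$ therefore has a left-linear section $j$, and is described by
$n(u,u')=j(uu')-j(u)u'$. This function is left $U$-linear in $u\in\bar U$ and
satisfies
\[
 n(u,u'u'')=n(uu',u'')+n(u,u')u'' .
\]
Because $U$ is free, its values on pairs of letters are arbitrary and determine
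it. Changing $j$ shows that
\begin{equation}\label{eq:N}
 N=\Hom(V\otimes V,M)\big/\{(a,b)\mapsto a\phi(b)-\phi(a)b\ :\ \phi\in\Hom(V,M)\}.
\end{equation}
Since $M$ starts in weight four, $N$ starts in weight two, where it equals
$\Hom(V\otimes V,V^{\otimes4})$. This proves the first assertion of the proposition.
The action of $\theta\in\fg$ is
\begin{equation}\label{eq:action}
 (\theta n)(a,b)=\theta\bigl(n(a,b)\bigr)-n(\theta a,b)-n(a,\theta b).
\end{equation}

Write $\cc bcm$ for the class with value $m\in M$ on the pair of letters $(b,c)$ and
value zero on the other pairs. Let $\partial_bu$ be the coefficient of $b$ in
$u=\sum_a(\partial_au)a$. If the letter $c$ occurs in no $\theta a$, the last term of
\eqref{eq:action} vanishes for this cocycle, and
\begin{equation}\label{eq:onesided}
 \theta\cc bcm=\cc bc{\theta m}-\sum_a\cc ac{\partial_b(\theta a)\,m}.
\end{equation}

Let $\chi$ be the antipode of $U$, acting factorwise on $M$. Exchanging the left and
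right actions by $\chi$ defines an involution $\sigma$ of $N$. It commutes with $\fg$,
since derivations of $L$ commute with $\chi$. As $n(a,b)=aj(b)-j(a)b$ and
$\chi(a)=-a$, we have $(\sigma n)(a,b)=-\chi\,n(b,a)$. For $\gamma\in\Lambda^4L$ and a
letter $a$, it follows from $\chi\gamma=\gamma$ that
\begin{equation}\label{eq:sigma}
 \sigma\cc bc\gamma=-\cc cb\gamma,\qquad \sigma\cc bc{\gamma a}=\cc cb{a\gamma}.
\end{equation}

Let $S\subset N$ be the $\fg$-submodule generated by the elements
$\cc bc{d_1\wedge d_2\wedge d_3\wedge d_4}$ with six distinct letters. By
\eqref{eq:sigma}, $\sigma S=S$.

\begin{lemma}\label{lem:values}
$(1+\sigma)S\subset S^+$.
\end{lemma}

\begin{proof}
Given six distinct letters, take $\theta_1\colon b\mapsto[d_1,d_2]$ and
$\theta_2\colon c\mapsto[d_3,d_4]$. They have weight one and commute. It suffices to
show that $o(\theta_1,\theta_2)$ is a nonzero multiple of
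$(1+\sigma)\cc bc{d_1\wedge\dots\wedge d_4}$.

Restrict to the abelian algebra $\mathfrak a$ which they span, and project $M$ onto the
trivial module $V^{\otimes4}$. The projection loses nothing in weight two. In
$H^*(L\rtimes\mathfrak a)$, the classes dual to the letters and to $\theta_1,\theta_2$
satisfy
\[
 d_1^*d_2^*=-\theta_1^*b^*,\qquad d_3^*d_4^*=-\theta_2^*c^* .
\]
The product for any other unordered pair of letters is zero, and hence so is every
product of three letters. Use subscripts $(1),(2)$ for the two copies of $L$. The
class $e$ projects to $\sum_a\bar a\otimes a$, where $\bar a=a^*_{(1)}-a^*_{(2)}$. Up to
order, the only nonzero product of four classes $\bar a$ is
\[
 \bar d_1\bar d_2\bar d_3\bar d_4
 =-\theta_1^*\theta_2^*\bigl(b^*_{(1)}c^*_{(2)}-c^*_{(1)}b^*_{(2)}\bigr).
\]
Under the K\"unneth isomorphism $H^2(L\oplus L)=V^\vee\otimes V^\vee$, we thus have
\[
 qo(\theta_1,\theta_2)=\pm(b^*\otimes c^*-c^*\otimes b^*)\otimes d_1\wedge\dots\wedge d_4 .
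\]
In weight two, $q$ is the identity of $V^{\otimes4}$ tensored with the connecting map
$\Ext^1_{L\oplus L}(\bar U,\Q)\to H^2(L\oplus L)$. The latter is a surjective
$GL(V)$-endomorphism of $V^\vee\otimes V^\vee$. It is therefore invertible, and a
nonzero scalar on $\Lambda^2V^\vee$.
\end{proof}

\subsection{A cycle in the free Lie algebra}

For $\gamma=\ell_1\wedge\dots\wedge\ell_4$, let $\gamma_i$ and $\gamma_{ij}$ be obtained by
omitting the indicated factors. Define
\[
 \varrho\colon\Lambda^4L'\to L'\otimes\Lambda^3L',\qquad
 \varrho(\gamma)=\sum_i(-1)^{i+1}\ell_i\otimes\gamma_i .
\]
Let $\partial$ be the differential of the Chevalley--Eilenberg chain complex
$L'\otimes\Lambda L'$ with adjoint coefficients. Thus
\begin{equation}\label{eq:CE}
 \partial(\lambda\otimes\gamma)=\sum_i(-1)^{i+1}[\lambda,\ell_i]\otimes\gamma_i
 +\sum_{i<j}(-1)^{i+j}\lambda\otimes[\ell_i,\ell_j]\wedge\gamma_{ij}.
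\end{equation}

\begin{lemma}\label{lem:omega}
There is a nonzero homogeneous $\omega\in\Lambda^4L'$ such that $\varrho(\omega)$ is a
boundary.
\end{lemma}

\begin{proof}
As $L'$ is free, $H_3(L';L')=0$. So it suffices to show that the weight-preserving map
$\partial\varrho\colon\Lambda^4L'\to L'\otimes\Lambda^2L'$ is not injective. Let $h(t)$ be the
Hilbert series of $L'$. Witt's formula gives $\dim L'_w\sim2^w/w$, so $h(t)$ is finite
for $0<t<\frac12$ and tends to infinity as $t\to\frac12$. Counting quadruples of distinct
basis elements, the series of the source is at least
\[
 \tfrac1{24}\bigl(h(t)^4-6h(t^2)h(t)^2\bigr)\ge\tfrac1{24}\bigl(h(t)^4-6h(t)^3\bigr).
\]
That of the target is at most $h(t)^3$, which is smaller once $h(t)>30$.
\end{proof}

\subsection{An element of the kernel}

Fix such an $\omega$ and put
\[
 \xi=\sum_a\cc av{a\omega},
\]
the sum being over all ten letters.

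\begin{lemma}\label{lem:xi}
One has $q\xi=0$, $\sigma\xi=\xi$ and $\xi\ne0$.
\end{lemma}

\begin{proof}
Let $\delta\colon U\to M$ be the derivation taking $v$ to $\omega$ and the other letters to
zero. Then $\xi$ is represented by $n(u,u')=u\,\delta(u')$, which is defined for all
$u\in U$. So $q\xi=0$ by \eqref{eq:q}.

By \eqref{eq:sigma}, $\sigma\xi=\sum_a\cc va{\omega a}$. The difference $\xi-\sigma\xi$ is the
coboundary in \eqref{eq:N} with $\phi=\delta|_V$.

If $\xi=0$, evaluating on $(v,v)$ gives $v\omega=v\phi(v)-\phi(v)v$ for some $\phi$. Map $L$
onto the product $L'\times\Q v$, killing the other letters. There $v$ is central, so the
right side becomes zero. The left side does not, because the fourth tensor power of
the enveloping algebra of $L'\times\Q v$ is a domain.
\end{proof}

\begin{lemma}\label{lem:member}
The element $\xi$ belongs to $S$.
\end{lemma}

\begin{proof}
We write $\equiv$ for congruence modulo $S$, and take all elements homogeneous.

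\emph{1. Substitution.}
Let $b\ne c$ be in $\{x,y,z,v\}$, and let $\ell_1,\dots,\ell_4\in L$ involve none of
$b,c,w_1,\dots,w_4$. Then
\begin{equation}\label{eq:subst}
 \cc bc{\ell_1\wedge\dots\wedge\ell_4}\equiv0 .
\end{equation}
Indeed, by linearity we may assume that each $\ell_i$ is a letter or has weight at least
two. Replace each $\ell_i$ of the second kind by $w_i$. This gives zero or a generator of
$S$. Now apply the derivations $w_i\mapsto\ell_i$ in turn, using \eqref{eq:onesided}.

\emph{2. Moving a coefficient.}
Let $b\ne c$ be in $\{x,y,z\}$, and let $u\in\bar U$ involve neither $c$ nor $v$. The
derivation $\theta\colon b\mapsto\ad_uc$ lies in $\fg$, and $\partial_c(\ad_uc)=u$. By
\eqref{eq:onesided},
\[
 \cc bv{um}\equiv\cc cv{\theta m}\qquad\text{whenever }\cc cvm\equiv0 .
\]
We apply this twice, the hypothesis being supplied by \eqref{eq:subst}. For
$\gamma\in\Lambda^4L'$ it gives
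\begin{equation}\label{eq:kill}
 \cc bv{u\gamma}\equiv0 .
\end{equation}
For $u\in\bar U\cap U'$, $u'\in U'$ and $\psi\in\Lambda^3L'$ it gives
\[
 \cc bv{u\cdot(\ad_{u'}b\wedge\psi)}\equiv\cc cv{\ad_{u'u}c\wedge\psi}.
\]
Take $u'=1$ and compare two choices of $c$, using the third letter as $b$. We find that
\[
 \Theta(u\otimes\psi):=\cc cv{\ad_uc\wedge\psi}\in N/S
\]
is independent of $c\in\{x,y,z\}$. Then, for $\ell,\lambda\in L'$ and $b\in\{x,y,z\}$,
\begin{equation}\label{eq:move}
 \cc bv{\ell\cdot([\lambda,b]\wedge\psi)}\equiv\Theta(\lambda\ell\otimes\psi).
\end{equation}

\emph{3. The map $\Theta$ kills boundaries.}
The cocycle equation for $e^4$, restricted to the left copy of $L$, is the following
identity in $M$:
\[
 \sum_{i=0}^4(-1)^i\ell_i\cdot(\ell_0\wedge\cdots\widehat{\ell_i}\cdots\wedge\ell_4)
 +\sum_{0\le i<j\le4}(-1)^{i+j}[\ell_i,\ell_j]\wedge
 \ell_0\wedge\cdots\widehat{\ell_i}\cdots\widehat{\ell_j}\cdots\wedge\ell_4=0 .
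\]
Take $\ell_0=[\lambda,x]$, with $\lambda,\ell_1,\dots,\ell_4\in L'$, put
$\gamma=\ell_1\wedge\dots\wedge\ell_4$, and apply $\cc xv{-}$. The term $\ell_0\gamma$ vanishes
modulo $S$ by \eqref{eq:kill}. By \eqref{eq:move}, the rest of the first sum gives
$\sum_i(-1)^i\Theta(\lambda\ell_i\otimes\gamma_i)$. Since $[\ell_0,\ell_j]=-\ad_{\ell_j\lambda}x$,
the second sum gives
\[
 -\sum_{j\ge1}(-1)^j\Theta(\ell_j\lambda\otimes\gamma_j)
 -\sum_{1\le i<j}(-1)^{i+j}\Theta(\lambda\otimes[\ell_i,\ell_j]\wedge\gamma_{ij}).
\]
By \eqref{eq:CE}, the total is $-\Theta(\partial(\lambda\otimes\gamma))$. Hence $\Theta\partial=0$
on $L'\otimes\Lambda^4L'$.

\emph{4. Conclusion.}
For $\gamma\in\Lambda^4L'$ and $b\in\{x,y\}$, the left and right actions are related by
\[
 \gamma b=b\gamma+\sum_i(-1)^{i+1}[\ell_i,b]\wedge\gamma_i .
\]
So \eqref{eq:kill}, Step~3 and Lemma~\ref{lem:omega} give
$\cc bv{\omega b}\equiv\Theta(\varrho(\omega))=0$. Applying $\sigma$ in the case $b=y$, we obtain
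\begin{equation}\label{eq:two}
 \cc xv{\omega x}\in S,\qquad\cc vy{y\omega}\in S .
\end{equation}
Finally, let $n$ be the cocycle $\cc xy\omega$, whose class lies in $S$ by
\eqref{eq:subst}, and let $\theta\colon v\mapsto[y,x]$. For a letter $a$, the cocycle rules
give
\[
 n(yx-xy,a)=\delta_{ay}\,y\omega,\qquad n(a,yx-xy)=\delta_{ax}\,\omega x-a\omega,
\]
with Kronecker deltas. As $\theta\omega=0$, formula \eqref{eq:action} becomes
\[
 \theta\cc xy\omega=\xi-\cc vy{y\omega}-\cc xv{\omega x}.
\]
Together with \eqref{eq:two}, this shows that $\xi\in S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
The assertion on weights follows from \eqref{eq:N}. By Lemmas~\ref{lem:values},
\ref{lem:xi} and~\ref{lem:member}, the element $\xi=\frac12(1+\sigma)\xi$ lies in $S^+$, is
nonzero, and is killed by $q$.
\end{proof}

\end{document}
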